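\documentclass{article}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\csp}{\textrm{CSP}}
\newcommand{\Aut}{\textrm{Aut}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\LA}{\mathbb{L}_{\sA}}
\newcommand{\FA}{\mathcal{F}_{\sA}}
\newcommand{\oN}{\mathbf{N}}
\newcommand{\oO}{\mathbf{O}}
\newcommand{\oQ}{\mathbf{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\ent}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}

\title{Quasi Directed J\'{o}nsson Operations and Bounded Width:\\ A Short Proof\\
(Over binary cores whose age has free amalgamation)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

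\begin{abstract}
Over a finite domain, J\'{o}nsson polymorphisms guarantee that local consistency decides a constraint satisfaction problem. Wrona proved an infinite-domain counterpart for chains of quasi directed J\'{o}nsson operations and first-order expansions of finitely bounded homogeneous symmetric binary cores with free amalgamation.

We give a short, self-contained proof of his theorem, with the same bound on the relational width. Its central fact is that a primitive positive definable relation between pairs which propagates a non-empty proper set of orbitals into itself has a power equal to the identity. This takes one computation with the J\'{o}nsson identities. The proof needs neither a classification of tuples by their equalities nor a reduction to injective instances.
\end{abstract}

\section{Introduction}
\label{sect:intro}

For a relational structure $\sB$, the problem $\csp(\sB)$ asks whether finitely many constraints, each requiring a tuple of variables to lie in a relation of $\sB$, can be satisfied together. If $\sB$ is finite, the problem is in PTIME or NP-complete, depending on the identities satisfied by the polymorphisms of $\sB$~\cite{Bulatov,Zhuk}. An earlier landmark was the theorem of Barto and Kozik that J\'{o}nsson polymorphisms make it solvable by local consistency~\cite{BartoKozikCD}.

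Bodirsky and Pinsker conjectured that the dichotomy extends to first-order reducts of finitely bounded homogeneous structures, see~\cite{Bodirsky}. This raises the question of which identities yield algorithms in that setting. The quasi near-unanimity identities do~\cite{BodirskyDalmau}. Wrona~\cite{Wrona} studied the following weaker condition.

\begin{definition}
\label{def:jonsson}
Ternary operations $D_1,\ldots,D_n$ on a set $A$ form a \emph{chain of quasi directed J\'{o}nsson operations} if, for all $x,y\in A$,
\begin{align}
D_1(x,x,y) &= D_1(x,x,x), \label{eq:first}\\
D_i(x,y,x) &= D_i(x,x,x) && (1\le i\le n), \label{eq:middle}\\
D_i(x,y,y) &= D_{i+1}(x,x,y) && (1\le i<n), \label{eq:link}\\
D_n(x,y,y) &= D_n(y,y,y). \label{eq:last}
\end{align}
\end{definition}

\subsection{The Main Result}

The templates in~\cite{Wrona} are built over homogeneous edge-coloured graphs $\sA$ with free amalgamation, such as the random graph and the Henson graphs. The finite substructures of $\sA$ are described by a finite set $\FA$ of forbidden structures. Let $\LA$ be the maximum of $3$ and the sizes of the members of $\FA$. We reprove the main theorem of that paper; the notions involved are defined in Section~\ref{sect:prelim}.

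\begin{theorem}[Wrona~\cite{Wrona}]
\label{thm:main}
Suppose that $\sA$ is a finitely bounded homogeneous symmetric binary core and that its age has free amalgamation. If a first-order expansion $\sB$ of $\sA$ is preserved by a chain of quasi directed J\'{o}nsson operations, then $\sB$ has relational width $(2,\LA)$. Consequently, $\csp(\sB)$ is in PTIME.
\end{theorem}

\subsection{Earlier Proofs}

The proof in~\cite{Wrona} studies \emph{implications}, that is, relations through which a restriction on one pair of variables forces a restriction on another. Most of its length is spent on the equalities that may hold inside a tuple of an implication. It distinguishes five kinds of quaternary tuples, uses two kinds of composition, and reduces the problem to five configurations by analysing the components of a bipartite digraph. Four separate inductions along the J\'{o}nsson chain then exclude these configurations.

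Nagy, Pinsker and Wrona~\cite{NPW} later obtained the corresponding width bound for undirected quasi J\'{o}nsson chains over $k$-neoliberal structures with finite duality. For $k=2$ this class includes the usual edge-coloured graphs with free amalgamation. They analyse implications on injective instances, and pass to arbitrary instances with the help of results from~\cite{MottetPinsker,MNP,MarimonPinsker}. Their theorem also treats ground structures of higher arity, which we do not consider.

\subsection{The Present Proof and Its Sources}

A minimal counterexample to Theorem~\ref{thm:main} contains a cycle of implications. Instead of classifying the tuples along this cycle, we compose the cycle with itself until the resulting relation is transitive. By free amalgamation this relation has loops, and two loops suffice to show, in one computation, that it is the identity. The same fact shows that every primitive positive definable binary function is a projection. Hence the cycle forces two variables to be equal, and merging them gives a smaller counterexample.

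Several ingredients are borrowed. Shrinking an instance at a sink of a graph of implications, and solving it once only single orbitals remain, is the scheme of~\cite{Wrona20,Wrona,NagyPinsker,NPW}. Propagation along closed walks is familiar from~\cite{BartoKozikBW}. The idea of using identity~\eqref{eq:middle} to change an orbital unnoticed is in~\cite{Wrona}. Our computation is a form of J\'{o}nsson's classical argument~\cite{Jonsson}, which has also been applied to compatible quasiorders~\cite{CzedliLenkehegyi,GyenizseMaroti}. Lemma~\ref{lem:loop} is a special case of the fact, due to Patel and Conant~\cite{Conant}, that free amalgamation rules out the strict order property; we prove it directly. Our contribution is the property in Definition~\ref{def:rigid} and its use both for cycles and for definable functions, which removes the case analysis.

\subsection{Organisation of the Article}

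Section~\ref{sect:prelim} fixes the terminology. In Section~\ref{sect:width} we define \emph{implicationally rigid} relational clones and show that they have relational width $(2,\LA)$. Section~\ref{sect:jonsson} derives rigidity from the J\'{o}nsson identities, and Section~\ref{sect:main} combines the two results.

\section{Preliminaries}
\label{sect:prelim}

From now on $\sA$ is as in Theorem~\ref{thm:main}, its domain is $A$, and $\sB$ is a \emph{first-order expansion} of $\sA$, i.e., an expansion by first-order definable relations.

\subsection{Structures and Free Amalgamation}

The structure $\sA$ is countable and has finitely many relations, all binary and symmetric. It is \emph{homogeneous}: isomorphisms between finite substructures extend to automorphisms. It is \emph{finitely bounded}: a finite structure embeds into $\sA$ exactly when no member of $\FA$ embeds into it. So a finite structure embeds into $\sA$ as soon as all its substructures with at most $\LA$ elements do.

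Orbits are taken with respect to $\Aut(\sA)$, and an \emph{orbital} is an orbit of pairs. A relation is \emph{invariant} if it is a union of orbits. By homogeneity, there are finitely many invariant relations of each arity.

We keep the conventions of~\cite[Section~2.1]{Wrona}. Every orbital is taken to be a relation of $\sA$. (In a core the orbitals are primitive positive definable~\cite[Theorem~4.5.1]{Bodirsky}, and this is the only use of the core assumption.) Orbitals are therefore symmetric, so $\Aut(\sA)$ is transitive and equality is an orbital.

\emph{Free amalgamation} means that there is an orbital $\oN$, other than equality, with the following property. Any two finite structures that embed into $\sA$ and intersect in a common substructure can be embedded into $\sA$ together, so that every pair with one element in each of the two non-shared parts is mapped into $\oN$.

\begin{observation}
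\label{obs:free}
The following hold in $\sA$.
\begin{enumerate}
\item \label{free:ext} For all finite $K,X,Y\subseteq A$ there is $\beta\in\Aut(\sA)$ fixing $K$ pointwise such that $(x,\beta(y))\in\oN$ for all $x\in X\setminus K$ and $y\in Y\setminus K$.
\item \label{free:move} If $K\subseteq A$ is finite and $b\notin K$, then some automorphism fixes $K$ pointwise and moves $b$.
\item \label{free:conn} If $\oQ$ is an orbital other than equality, then there is a $\oQ$-walk from any element of $A$ to any other.
\end{enumerate}
\end{observation}

\begin{proof}
For Item~\ref{free:ext}, freely amalgamate $X\cup K$ with a copy of $Y\cup K$ that meets it exactly in $K$. By homogeneity, the amalgam has an embedding into $\sA$ that is the identity on $X\cup K$. On the copy, this gives a partial isomorphism with domain $Y\cup K$, which extends to $\beta$. Item~\ref{free:move} is the case $X=Y=\{b\}$.

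For Item~\ref{free:conn}, choose $(a,b),(b,c)\in\oQ$. By Item~\ref{free:ext} with $K=\{b\}$, we may assume that $(a,c)\in\oN$. So every pair in the orbital $\oN$ is joined by a $\oQ$-walk. By Item~\ref{free:ext} with $K=\emptyset$, any two elements have a common $\oN$-neighbour.
\end{proof}

\subsection{Primitive Positive Definability and Polymorphisms}

A relation is \emph{pp-definable} if it can be defined in $\sB$ from atomic formulas and equalities by conjunction and existential quantification. These relations form the \emph{relational clone} of $\sB$. They are invariant, and they include all orbitals. A \emph{polymorphism} of $\sB$ is an operation that preserves the relations of $\sB$ when applied coordinatewise. It then preserves all pp-definable relations.

We regard a quaternary relation $R$ as a binary relation between pairs. Its \emph{projections} are $\Pi_{1,2}(R)$ and $\Pi_{3,4}(R)$, the sets of pairs occurring in first and in second place. For $\cS,\cP\subseteq A^2$ put
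\[
\cS+R=\{q \mid (p,q)\in R \text{ for some } p\in\cS\},
\qquad
\Delta_{\cP}=\{(p,p)\mid p\in\cP\}.
\]
The composition $R\circ R'$ consists of all $(p,r)$ such that $(p,q)\in R$ and $(q,r)\in R'$ for some pair $q$. The \emph{powers} of $R$ are $R^m=R\circ\cdots\circ R$ for $m\ge1$. Both $+$ and $\circ$ preserve pp-definability.

\subsection{Instances and Minimality}

An \emph{instance} $\inst$ consists of a finite set of variables and finitely many constraints. A \emph{constraint} $C$ is a set of maps from a set of variables, its \emph{scope}, to $A$. We allow every $C$ that is a pp-definable relation once its scope is ordered. A \emph{solution} is an assignment whose restriction to each scope lies in the corresponding constraint. An instance is \emph{non-trivial} if none of its constraints is empty.

\begin{definition}
Let $l\ge2$. An instance $\inst$ is \emph{$(2,l)$-minimal} if
\begin{enumerate}
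\item every set of at most $l$ variables lies in the scope of some constraint, and
\item for all distinct variables $x,y$, the relation $\{(t(x),t(y))\mid t\in C\}$ is the same for all constraints $C$ whose scope contains $x$ and $y$. We denote it by $\inst_{x,y}$.
\end{enumerate}
The structure $\sB$ has \emph{relational width $(2,l)$} if every non-trivial $(2,l)$-minimal instance has a solution.
\end{definition}

As in~\cite{NPW}, we write ``at most $l$'' so that the first condition is not void for instances with fewer than $l$ variables.

Relational width $(2,l)$ puts $\csp(\sB)$ in PTIME, the signature being finite as usual. Indeed, add a full constraint on every set of at most $l$ variables, and delete orbits from constraints as long as two projections to a pair of variables disagree. This takes polynomial time, keeps the constraints pp-definable, and does not change the set of solutions.

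\section{Implicationally Rigid Relational Clones Have Bounded Width}
\label{sect:width}

\begin{definition}
\label{def:rigid}
A quaternary relation $R$ is a \emph{self-implication on} $\cP\subseteq A^2$ if both its projections equal $\cP$ and there is an invariant relation $\cS$ with
\[
\emptyset\ne\cS\subsetneq\cP \qquad\text{and}\qquad \cS+R\subseteq\cS .
\]
The relational clone of $\sB$ is \emph{implicationally rigid} if, for every $\cP$, every pp-definable self-implication on $\cP$ has a power equal to $\Delta_{\cP}$.
\end{definition}

Powers are needed because the relation $\{((x,y),(y,x))\mid x,y\in A\}$ is always a pp-definable self-implication. We first determine the pp-definable binary functions of a rigid clone.

\begin{lemma}
\label{lem:function}
Let the relational clone of $\sB$ be implicationally rigid, let $\cP\subseteq A^2$, and let $g\colon\cP\to A$ have a pp-definable graph. Then $g$ is the first or the second projection.
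\end{lemma}

\begin{proof}
The function $g$ commutes with automorphisms, so $g(x,y)\in\{x,y\}$ by Observation~\ref{obs:free}(\ref{free:move}). Suppose that $g$ is not the second projection. Then $g(a,b)=a\ne b$ for some $(a,b)\in\cP$. Put
\[
\cS=\{(x,y)\in\cP\mid g(x,y)=x\},\qquad
R=\{((x,y),(x,y'))\in\cP\times\cP\mid g(x,y)=g(x,y')\}.
\]
Then $\cS$ is non-empty and invariant, $R$ is a pp-definable equivalence relation on $\cP$, and $\cS+R=\cS$. Some automorphism fixes $a$ and sends $b$ to an element $b'\ne b$, and so $((a,b),(a,b'))\in R$. Thus $R^m=R\ne\Delta_{\cP}$ for all $m$. By rigidity, $R$ is not a self-implication. Hence $\cS=\cP$, and $g$ is the first projection.
\end{proof}

\begin{theorem}
\label{thm:width}
If the relational clone of $\sB$ is implicationally rigid, then $\sB$ has relational width $(2,\LA)$.
\end{theorem}

\begin{proof}
Suppose that some non-trivial $(2,\LA)$-minimal instance $\inst$ has no solution. Choose $\inst$ with as few variables as possible and, subject to this, with the least total number of orbitals in the relations $\inst_{x,y}$.

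\smallskip\noindent
\textbf{Step 1: no $\inst_{x,y}$ is equality.}
Assume that $\inst_{x,y}$ is equality. Any third variable $z$ shares a constraint with $x$ and $y$, because $\LA\ge3$. Hence $\inst_{x,z}=\inst_{y,z}$. Eliminate $y$ by projecting it away from the constraints that also contain $x$, and renaming it to $x$ in the others. Every new constraint projects to $\inst_{u,v}$ on any two variables $u,v$ of its scope. The new instance is therefore non-trivial and $(2,\LA)$-minimal. It has fewer variables, so it has a solution $s$. Setting $s(y)=s(x)$ solves $\inst$, a contradiction.

\smallskip\noindent
\textbf{Step 2: some $\inst_{x,y}$ contains at least two orbitals.}
Assume that each $\inst_{x,y}$ is a single orbital, and let $\inst_{x,x}$ denote equality. Define a structure $\sC$ on the variables by letting a relation $E$ of $\sA$ hold on $(x,y)$ exactly when $\inst_{x,y}\subseteq E$. By Step~1, every map $t$ in a constraint is injective. So $t$ embeds the substructure of $\sC$ on its scope into $\sA$. In particular, all substructures of $\sC$ with at most $\LA$ elements embed into $\sA$, and hence there is an embedding $s\colon\sC\to\sA$. For any constraint $C$ and any $t\in C$, homogeneity shows that $s$ and $t$ differ on the scope of $C$ by an automorphism. Thus $s$ is a solution, a contradiction.

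\smallskip\noindent
\textbf{Step 3: there is a cycle of implications.}
Order the variables linearly, and let $p,q$ range over increasing pairs of variables. If the scope of a constraint $C$ contains $p$ and $q$, put
\[
C_{p,q}=\{(t(p),t(q))\mid t\in C\}.
\]
This relation is pp-definable, and its projections are $\inst_p$ and $\inst_q$. Consider the finite digraph whose vertices are the $(p,\cS)$ with $\cS$ pp-definable and $\emptyset\ne\cS\subsetneq\inst_p$. It has an arc from a vertex $(p,\cS)$ to a vertex $(q,\cS')$ if $p\ne q$ and $\cS'=\cS+C_{p,q}$ for some constraint $C$. By Step~2 it has a vertex, since orbitals are pp-definable.

Assume that a vertex $(p,\cS)$ has no outgoing arc. In every constraint $C$ whose scope contains $p$, keep only the maps $t$ with $t(p)\in\cS$. The projection of $C$ to $p$ becomes $\cS$. Its projection to any other pair $q$ in its scope becomes $\cS+C_{p,q}$. This relation is non-empty and pp-definable, so it equals $\inst_q$, as there is no arc. We have obtained a non-trivial $(2,\LA)$-minimal instance with fewer orbitals and no solution, contrary to the choice of $\inst$.

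So every vertex has an outgoing arc, and there is a cycle
\[
(p_0,\cS_0)\to(p_1,\cS_1)\to\cdots\to(p_k,\cS_k)=(p_0,\cS_0).
\]

\noindent
\textbf{Step 4: the cycle forces an equality.}
Let $R_1,\ldots,R_k$ be the relations that witness the arcs of the cycle, with $R_1=C_{p_0,p_1}$, and let $R=R_1\circ\cdots\circ R_k$. Both projections of $R$ equal $\inst_{p_0}$, and $\cS_0+R=\cS_0$. By rigidity, some power of $R$ is the identity on $\inst_{p_0}$. Write this power as $R_1\circ R'$, where $R'$ is the composition of the remaining factors. Then $\Pi_{1,2}(R')=\inst_{p_1}$. Given $v\in\inst_{p_1}$, pick $w$ with $(v,w)\in R'$. Every $u$ with $(u,v)\in R_1$ must equal $w$. In other words, for $t\in C$ the value $t(p_1)$ determines $t(p_0)$.

Let $p_1=(y,z)$. Since $p_0\ne p_1$, some variable $x$ of $p_0$ is neither $y$ nor $z$. The projection of $C$ to $(y,z,x)$ is then the graph of a function $\inst_{y,z}\to A$. By Lemma~\ref{lem:function}, either $\inst_{x,y}$ or $\inst_{x,z}$ is equality. This contradicts Step~1.
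\end{proof}

\section{Quasi Directed J\'{o}nsson Operations Force Implicational Rigidity}
\label{sect:jonsson}

The computation with the J\'{o}nsson identities requires loops, which the next lemma supplies.

\begin{lemma}
\label{lem:loop}
Let $T$ be an invariant transitive relation between pairs, and let $\oO$ be an orbital such that $T$ meets $\oO\times\oO$. Then $(p,p)\in T$ for all $p\in\oO$.
\end{lemma}

\begin{proof}
Write $\ent{p}$ for the set of entries of a pair $p$. Choose $(p,q)\in T\cap(\oO\times\oO)$ such that $K=\ent{p}\cap\ent{q}$ is as small as possible. Take $\alpha\in\Aut(\sA)$ with $\alpha(p)=q$, and put $r=\alpha(q)$. By Observation~\ref{obs:free}(\ref{free:ext}), after composing $\alpha$ with an automorphism that fixes $\ent{q}$ pointwise, we may assume that
\begin{equation}
\label{eq:free}
(\ent{p}\setminus\ent{q})\times(\ent{r}\setminus\ent{q})\subseteq\oN .
\end{equation}
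We have $(q,r)\in T$ by invariance, and so $(p,r)\in T$.

By~\eqref{eq:free}, every common entry of $p$ and $r$ is an entry of $q$. Hence $\ent{p}\cap\ent{r}$ is contained both in $K$ and in $\ent{q}\cap\ent{r}=\alpha(K)$. The minimality of $|K|$ now gives
\[
\ent{p}\cap\ent{r}=K=\alpha(K)=\ent{q}\cap\ent{r}.
\]
As $|K|\le2$, the automorphism $\alpha^2$ fixes $K$ pointwise. It also sends $p$ to $r$. So we may define a map $h$ on $\ent{p}\cup\ent{r}$ as $\alpha^2$ on $\ent{p}$ and as $\alpha^{-2}$ on $\ent{r}$.

The map $h$ preserves the orbitals of pairs inside $\ent{p}$ and of pairs inside $\ent{r}$. Every other pair has one entry in $\ent{p}\setminus K$ and one in $\ent{r}\setminus K$. Since $h$ exchanges these two sets, both the pair and its image lie in $\oN$ by~\eqref{eq:free}. Thus $h$ extends to an automorphism, and it exchanges $p$ and $r$. It follows that $(r,p)\in T$, and so $(p,p)\in T$. By invariance, the same holds for every pair in $\oO$.
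\end{proof}

\begin{theorem}
\label{thm:rigid}
If $\sB$ is preserved by a chain $D_1,\ldots,D_n$ of quasi directed J\'{o}nsson operations, then its relational clone is implicationally rigid.
\end{theorem}

\begin{proof}
Let $R$ be a pp-definable self-implication on $\cP$, witnessed by $\cS$. The powers of $R$ form a finite semigroup, so one of them, say $T$, satisfies $T\circ T=T$. Then $T$ is transitive and pp-definable, both its projections equal $\cP$, and $\cS+T\subseteq\cS$.

Suppose that $T\ne\Delta_{\cP}$. Then $T$ contains a tuple $(x,y,x',y')$ with $x\ne x'$ or $y\ne y'$. Reversing all pairs in $T$, $\cP$ and $\cS$ exchanges the two cases, so we may assume that $y\ne y'$. Let $\oQ$ be the orbital of $(y,y')$. By invariance,
\begin{equation}
\label{eq:lift}
\text{for every $(y,y')\in\oQ$ there are $x,x'\in A$ with $(x,y,x',y')\in T$.}
\end{equation}

A $T$-walk that starts in $\cS$ can be continued forever and stays in $\cS$. It visits some orbital $\oO\subseteq\cS$ twice, so $T$ meets $\oO\times\oO$. Likewise, a backward $T$-walk that starts in $\cP\setminus\cS$ stays there, so $T$ meets $\oO'\times\oO'$ for some orbital $\oO'\subseteq\cP\setminus\cS$. As $\Aut(\sA)$ is transitive, there are $a,b,c\in A$ with $(a,b)\in\oO$ and $(a,c)\in\oO'$. By Lemma~\ref{lem:loop}, the tuples $(a,b,a,b)$ and $(a,c,a,c)$ lie in $T$.

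By~\eqref{eq:link}, the map $e(x)=D_i(x,x,x)$ does not depend on $i$. It preserves all orbitals, so
\begin{equation}
\label{eq:ends}
(e(a),e(b))\in\cS \qquad\text{and}\qquad (e(a),e(c))\notin\cS .
\end{equation}
For $1\le i\le n$ put
\[
Y_i=\{y\in A\mid (e(a),D_i(b,y,c))\in\cS\}.
\]
Let $(y,y')\in\oQ$, and take $x,x'$ as in~\eqref{eq:lift}. Apply $D_i$ to the tuples $(a,b,a,b)$, $(x,y,x',y')$ and $(a,c,a,c)$ of $T$. By~\eqref{eq:middle}, the elements $x$ and $x'$ disappear, and we obtain
\[
\bigl(e(a),\;D_i(b,y,c),\;e(a),\;D_i(b,y',c)\bigr)\in T .
\]
Since $\cS+T\subseteq\cS$, it follows that $y\in Y_i$ implies $y'\in Y_i$. By Observation~\ref{obs:free}(\ref{free:conn}), each $Y_i$ is therefore either empty or all of $A$.

Now $b\in Y_1$ by~\eqref{eq:first} and~\eqref{eq:ends}, so $Y_1=A$. If $i<n$ and $Y_i=A$, then $c\in Y_i$. By~\eqref{eq:link} this means that $b\in Y_{i+1}$, so $Y_{i+1}=A$. Hence $c\in Y_n$, and~\eqref{eq:last} gives $(e(a),e(c))\in\cS$. This contradicts~\eqref{eq:ends}.
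\end{proof}

\section{Main Result}
\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rigid}, the relational clone of $\sB$ is implicationally rigid. By Theorem~\ref{thm:width}, the structure $\sB$ has relational width $(2,\LA)$, and so the minimality algorithm solves $\csp(\sB)$ in polynomial time.
\end{proof}

The same proof covers two relaxations that are also permitted in~\cite{NPW}. First, the chain may be undirected, so that each instance of~\eqref{eq:link} is replaced by $D_i(x,y,y)=D_{i+1}(x,y,y)$ or by $D_i(x,x,y)=D_{i+1}(x,x,y)$. Either identity still shows that $Y_{i+1}$ is non-empty when $Y_i=A$. Second, the relations of $\sA$ need not be symmetric, provided that $\Aut(\sA)$ is transitive and $\oN$ is symmetric. These are the only consequences of symmetry that we used.

\end{document}
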